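\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{define}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\Rh}{\mathcal{R}_h}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}

\title{Sharp conditions on the data in global Strichartz estimates\\
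for the Schr\"odinger equation on a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation on a half space, with any boundary operator that satisfies the
Kreiss--Lopatinskii condition. For every $s>0$ and all admissible pairs, endpoints included, we give a necessary
and sufficient condition on the data for the global $H^s$ Strichartz norms of the solution to be finite.
Regularity of order $s$ is assumed a priori on the boundary datum only in an arbitrarily thin frequency region on
one side of the glancing set. For the usual boundary conditions we determine exactly when the forcing term can be
taken in $L^{p'}_tB^s_{q',2}$, with no time regularity. The threshold is $s=1/2+2/p$ for Dirichlet and transparent
conditions and $s=3/2+2/p$ for Neumann and Robin conditions, and above it no time regularity of order less than
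$s/2$ is enough. We also obtain necessary and sufficient compatibility conditions of all orders, half-integer
values of $s$ included.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=\R^{d-1}\times\R^+$, $d\geq1$. This article is about the regularity of the solution of
\begin{equation}\label{IBVP}
\left\{\begin{array}{l}
i\partial_tu+\Delta u=f,\\
u|_{t=0}=u_0,\\
B(u|_{y=0},\partial_yu|_{y=0})=g,
\end{array}\right.\qquad (x,y)\in\Omega,\ t>0.
\end{equation}
Following Audiard \cite{Aud12,Aud19}, we take for $B$ a multiplier for the Fourier--Laplace transform
$\mL g(\xi,\tau)=\int_0^\infty\int e^{-\tau t-ix\cdot\xi}g\,dx\,dt$, that is,
$\mL B(a,b)=b_1\mL a+b_2\mL b$. The symbols $b_1,b_2$ are measurable in $\xi$ and holomorphic in $\re\tau>0$.
Let $\omega=\sqrt{|\xi|^2-i\tau}$, with $\re\omega>0$, and put
\[
\beta_n=b_1\ \ (n\text{ even}),\qquad \beta_n=\omega b_2\ \ (n\text{ odd}),\qquad D=\beta_0-\beta_1 .
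\]
We assume throughout the Kreiss--Lopatinskii condition
\begin{equation}\label{KL}
|\beta_0|+|\beta_1|\leq C,\qquad |D|\geq c>0\qquad(\xi\in\R^{d-1},\ \re\tau>0).
\end{equation}
The homogeneity and continuity required in \cite{Aud19} are not needed. The Dirichlet, Neumann and transparent
conditions correspond to $(\beta_0,\beta_1)=(1,0)$, $(0,1)$ and $(1,-1)$. The Robin condition with coefficient
$\gamma>0$ corresponds to $(-\gamma,\omega)/(\omega+\gamma)$.

A pair $(p,q)\in[2,\infty]^2$ is \emph{admissible} if $2/p+d/q=d/2$ and $(p,q)\neq(2,\infty)$. On $\R^d$, the
theorem of Keel and Tao \cite{KT} gives, for any two admissible pairs and any $s$,
\begin{equation}\label{whole}
\|u\|_{L^p_tB^s_{q,2}}\lesssim\|u_0\|_{H^s}+\|f\|_{L^{p_1'}_tB^s_{q_1',2}}.
\end{equation}
We want to know what becomes of \eqref{whole} in the presence of a boundary. For $\tau=i\delta$ we write
\[
\mu=\delta+|\xi|^2,\qquad \jx=(1+|\xi|^2)^{1/2},\qquad \lambda=(\jx^2+|\mu|)^{1/2}.
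\]
Then $\omega=\sqrt\mu$ if $\mu>0$ and $\omega=-i\sqrt{|\mu|}$ if $\mu<0$. Free waves in $H^s$ have their traces in
the space $\mH^s$ of functions on $\R^{d-1}\times\R_t$ with norm
\[
\|g\|_{\mH^s}^2=\iint\lambda^{2s}|\omega|\,|\wh g(\xi,\delta)|^2d\xi\,d\delta .
\]
We set $\mH=\mH^0$, and $\mH^s(\R^+)$ is the space of restrictions to $t>0$.

Strichartz estimates for the Dirichlet problem go back to Holmer \cite{Holmer} and Bona, Sun and Zhang \cite{BSZ}
on the half line. In higher dimension they are due to Ran, Sun and Zhang \cite{RSZ}, who introduced $\mH^s$ and
worked locally in time. Global estimates and general boundary operators were treated by Audiard, whose main results
can be put as follows.\footnote{We quote the time exponent $s/2$ that is used in the proofs of \cite{Aud19}. For
$s=0$ and $s=2$, Sobolev spaces replace Besov spaces there.}

\begin{theo}[\cite{Aud19}]\label{thAud}
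Let $0\leq s\leq2$, let $(p,q)$, $(p_1,q_1)$ be admissible with $p,p_1>2$, and let
\[
u_0\in H^s(\Omega),\qquad g\in\mH^s(\R^+),\qquad
f\in Y^s:=L^{p_1'}(\R^+,B^s_{q_1',2})\cap B^{s/2}_{p_1',2}(\R^+,L^{q_1'}).
\]
Assume either that $B$ is homogeneous and $u_0,g$ vanish at the corner $y=t=0$, or that $B$ is the Dirichlet
condition and the first compatibility condition holds. Then
$u\in L^p(\R^+,B^s_{q,2})\cap B^{s/2}_{p,2}(\R^+,L^q)$, with the corresponding estimate.
\end{theo}

Fan, Li and Liu \cite{FLL} recently reached the endpoint $p=2$ for the Dirichlet problem and treated
$0\leq s<5/2$. Time regularity of $f$ still enters their $H^s$ theory. It also enters, for $s>1/2$, the local
estimates in Bourgain spaces of Himonas and Yan \cite{HY}, which cover the Dirichlet problem when
$s-1/2$ is not an even integer. Trace estimates with no time regularity are known for $d=1$ and $s<1/2$
\cite{Holmer}. On the half plane, Himonas and Mantzavinos \cite{HM1} obtained such estimates locally in time for
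$s\leq3/2$, $s\neq1/2$, in terms of the norm of $f$ in $L^\infty_tH^s$, which is not a dual Strichartz norm. See
\cite{HM2} for their Neumann and Robin counterparts. Finally, the appendix of \cite{Aud19} shows that $\mH$ is not
the largest space of boundary data that produces $L^2$ solutions. Three questions remain.
\begin{enumerate}
\item Which data, exactly, produce a solution with finite $H^s$ Strichartz norms?
\item When can the time regularity of $f$, which is absent from \eqref{whole}, be dropped?
\item What are the compatibility conditions for a general $B$ and an arbitrary $s$?
\end{enumerate}

\paragraph{Statement of the main results}
Fix $s>0$ and an admissible pair $(p_1,q_1)$, and set
\[
\kappa=\frac12+\frac2{p_1}\in\Big[\frac12,\frac32\Big].
\]
Let $u_0\in H^s(\Omega)$, $f\in L^{p_1'}(\R^+,B^s_{q_1',2}(\Omega))$ and $g\in\mH(\R^+)$. We extend $f$ and $g$ by
zero to $t<0$, and then $g\in\mH$. Problem \eqref{IBVP} has a unique solution $u\in C_b([0,\infty),L^2)$, by
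proposition \ref{propL2}, which also contains the estimates for $s=0$.

Fix $0<\varepsilon\leq1/2$, as small as one wishes, and consider the frequency regions
\[
\Rh=\{\mu<0\},\qquad \mG=\{0<\mu<\varepsilon\lambda^2\},\qquad \mZ=\{|\omega|\geq\jx\}.
\]
The first is the hyperbolic region. The second lies along the glancing set $\{\mu=0\}$, on its elliptic side, and
does not meet $\mZ$. We use the same letter for a symbol and for its Fourier multiplier.

The regularity of $u$ is governed by one function, the \emph{corrected boundary datum}
\begin{equation}\label{defGamma}
\Gamma=g+\sum_{k\geq0}\beta_k\big(\Gamma_k[u_0]+\Gamma_k[f]\big).
\end{equation}
Here, with no Fourier transform in $y$,
\[
\wh{\Gamma_k[u_0]}=\frac{i\,1_{\mZ}}{\omega^{k+2}}\,\partial_y^k\wh{u_0}\big|_{y=0}\quad(k\leq s-\tfrac12),
\qquad
\wh{\Gamma_k[f]}=\frac{1_{\mZ}}{\omega^{k+2}}\,\partial_y^k\wh f\,\big|_{y=0}\quad(k\leq s-\kappa),
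\]
and these terms are zero for larger $k$. In the cases of equality, $k=s-1/2$ and $k=s-\kappa$ respectively, the
value at $y=0$ is to be replaced by the mean value over $0<y<1/|\omega|$. The traces of $f$ make sense because
$B^s_{q_1',2}\subset H^{s-\kappa+1/2}$.

We measure $u$ in the Chemin--Lerner space $X^s_{p,q}\subset L^p(\R^+,B^s_{q,2})$, in which the sum over dyadic
frequencies is taken after the time integral (see paragraph \ref{secspaces}). Let $Q_M$, for dyadic $M\geq1$, be the
smooth cutoff to $\{\lambda\sim M,\ \mu\gtrsim\varepsilon\lambda^2\}$ defined in \eqref{defQ}. On the boundary we
use the seminorms
\[
\|h\|_{\mE^s_{p,q}}^2=\sum_MM^{2s-2/q}\|Q_Mh\|_{L^p_tL^q_x}^2,\qquad
\|h\|_{\mT^s_{p,q}}=\|1_{\Rh}h\|_{\mH^s}+\|h\|_{\mE^s_{\infty,2}}+\|h\|_{\mE^s_{p,q}}.
\]

\begin{theo}\label{thmain}
Let $B$ satisfy \eqref{KL}, let $s>0$, and let $(p,q)$, $(p_1,q_1)$ be any admissible pairs. Assume that
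$g\in\mH(\R^+)$ and
\[
\mN:=\|u_0\|_{H^s}+\|f\|_{L^{p_1'}_tB^s_{q_1',2}}+\|1_{\mG}\,g\|_{\mH^s}<\infty .
\]
Then $u\in X^s_{\infty,2}\cap X^s_{p,q}$ if and only if $\|D^{-1}\Gamma\|_{\mT^s_{p,q}}<\infty$, and
\begin{equation}\label{equiv}
\|u\|_{X^s_{\infty,2}\cap X^s_{p,q}}+\mN\ \sim\ \|D^{-1}\Gamma\|_{\mT^s_{p,q}}+\mN .
\end{equation}
In this case $u\in C_b([0,\infty),H^s)$. Moreover
\begin{equation}\label{suff}
\|u\|_{L^p_tB^s_{q,2}}\lesssim\|u\|_{X^s_{p,q}}\lesssim
\|u_0\|_{H^s}+\|f\|_{L^{p_1'}_tB^s_{q_1',2}}+\|\Gamma\|_{\mH^s}.
\end{equation}
\end{theo}

The theorem assumes no compatibility condition and no time regularity of $f$. The class of boundary data is also
much larger than $\mH^s$. For instance, if $g=e^{iM^2t}g_0$ with a fixed nonzero
$g_0\in C_c^\infty(\{t>0\})$ and $M\to\infty$, then $\|g\|_{\mH^s}\sim M^{s+1/2}$, whereas
$\|g\|_{\mT^s_{p,q}}\sim M^{s-1/q}$. We do not identify the exact class inside $\mG$. The hypothesis made there
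holds for all $g\in\mH^s(\R^+)$, by \eqref{offZ}, and it is void if $d=1$.

To make the condition on $\Gamma$ explicit, we call $B$ \emph{classical} if for every $J\geq1$
\begin{equation}\label{classical}
\beta_n=\sum_{0\leq j<J}\beta_{n,j}(\xi)\,\omega^{-j}+O\big((\jx/|\omega|)^J\big)
\qquad(\re\tau>0,\ |\omega|\geq\jx),
\end{equation}
where $|\beta_{n,j}(\xi)|\lesssim\jx^j$ and the $\beta_{n,0}$ are constants. The \emph{order} of $B$ is the
smallest $\nu\in\{0,1\}$ such that $\beta_{\nu,0}\neq0$. The Dirichlet and transparent conditions are classical of
order $0$, and the Neumann and Robin conditions are classical of order $1$. By Taylor's formula, a homogeneous
operator as in \cite{Aud19} is classical if its symbols are smooth up to $\re\tau=0$ near $\{\xi=0,\ \tau\neq0\}$.

\begin{theo}\label{thforce}
Let $B$ be classical of order $\nu$, let $s>0$, and take $u_0=0$, $g=0$. Consider the condition
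\begin{equation}\label{range}
s<\nu+\frac12+\frac2{p_1},\qquad\text{or}\qquad s=\nu+\frac12+\frac2{p_1}\ \text{ with }d\geq2\text{ and }p_1<\infty .
\end{equation}
\begin{enumerate}
\item If \eqref{range} holds, then for every admissible pair $(p,q)$
\[
\|\Gamma\|_{\mH^s}+\|u\|_{X^s_{p,q}}\lesssim\|f\|_{L^{p_1'}_tB^s_{q_1',2}} .
\]
With $\nu=0$ in \eqref{range}, this is true for every $B$ satisfying \eqref{KL}.
\item If \eqref{range} does not hold, then for all $T>0$ and $0<\sigma<s/2$ the estimate
\begin{equation}\label{false}
\|u\|_{L^\infty([0,T],H^s)}\lesssim\|f\|_{L^{p_1'}_tB^s_{q_1',2}}+\|f\|_{B^\sigma_{p_1',2}(\R^+,L^{q_1'})}
\end{equation}
is false, even for $f\in C_c^\infty((0,T),\mathcal S(\R^d))$.
\end{enumerate}
\end{theo}

Theorem \ref{thcompat} below shows that $\sigma=s/2$ is always enough for such $f$. The time regularity needed in
\eqref{false} therefore jumps from none to $s/2$ at the threshold. For the Dirichlet problem with $d\geq2$, none is
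needed in $H^1$ exactly when $p_1\leq4$. For $d\geq3$, the endpoint $p_1=2$ allows all $s\leq3/2$. On the other hand,
$f\in L^1_tH^s$ is not enough for this problem when $s\geq1/2$.

We come to the third question. Let $\Delta'$ be the Laplacian in $x$. For $g\in\mH^s(\R^+)$, $f\in Y^s$ and integers
$0\leq n\leq s-1/2$, define $G_n=0$ if $n$ is odd, and
\[
G_{2j}=(-i\partial_t-\Delta')^jg\big|_{t=0},\qquad
U_n=\partial_y^nu_0\big|_{y=0}-\sum_{k+2j+2=n}(-i\partial_t-\Delta')^j\big(\partial_y^kf|_{y=0}\big)\big|_{t=0}.
\]
If $n=s-1/2$ these traces do not exist, and we introduce a scale $r>0$. We replace $\partial_y^nu_0|_{y=0}$ by the
mean of $\partial_y^nu_0$ over $0<y<r$, and each trace $\phi|_{t=0}$ by the mean of $e^{-it\Delta'}\phi$ over
$0<t<r^2$. For classical $B$, put
\[
C_n=\sum_{l=0}^n\beta_{l,n-l}(\xi)\,\wh{U_l}-\wh{G_n},\qquad
\mC^2=\int_{\R^{d-1}}\int_0^{1/\jx}|C_{s-1/2}(\xi,r)|^2\,\frac{dr}r\,d\xi,
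\]
with $\mC=0$ if $s-1/2$ is not an integer.

\begin{theo}\label{thcompat}
Let $B$ be classical, let $s>0$, and let $(p,q)$, $(p_1,q_1)$ be any admissible pairs. For
$(u_0,f,g)\in H^s\times Y^s\times\mH^s(\R^+)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u\in L^\infty(\R^+,H^s)$;
\item[(ii)] $C_n=0$ for all $n<s-1/2$, and $\mC<\infty$;
\item[(iii)] $\Gamma\in\mH^s$.
\end{enumerate}
When they hold,
\begin{equation}\label{estcompat}
\|u\|_{X^s_{p,q}}+\|u\|_{B^{s/2}_{p,2}(\R^+,L^q)}\lesssim\|u_0\|_{H^s}+\|f\|_{Y^s}+\|g\|_{\mH^s(\R^+)}+\mC .
\end{equation}
If $B$ only satisfies \eqref{KL}, then \eqref{estcompat} holds provided $U_n=G_n=0$ for all $n<s-1/2$, with
$|\wh U_{s-1/2}|+|\wh G_{s-1/2}|$ in place of $C_{s-1/2}$ in the definition of $\mC$.
\end{theo}

For the Dirichlet problem, the conditions $C_n=0$ are the familiar $G_{2j}=U_{2j}$ (see \cite{Aud15}). The condition
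$\mC<\infty$ is of Lions--Magenes type, like the one found in \cite{Aud19} for $s=1/2$. The transparent condition
requires in addition $U_{2j+1}=0$. In particular it forces $\partial_yu_0|_{y=0}=0$ when $s>3/2$, whatever
$g\in\mH^s(\R^+)$ is.

By linearity, theorems \ref{thforce} and \ref{thcompat} combine into the exact analogue of \eqref{whole}. In the
range \eqref{range}, if $(u_0,0,g)$ satisfies (ii), then
\[
\|u\|_{L^p_tB^s_{q,2}}\lesssim\|u_0\|_{H^s}+\|f\|_{L^{p_1'}_tB^s_{q_1',2}}+\|g\|_{\mH^s(\R^+)}+\mC .
\]

\paragraph{Plan of the article}
Section \ref{secback} fixes the functional setting and describes how the cutoff $1_{t>0}$ acts on $\mH^s$. Section
\ref{seclin} contains the two main steps: upper and lower bounds for the pure boundary value problem, and an
expansion modulo $\mH^s$ of the traces of solutions of the Cauchy problem. They yield all the positive statements
above. The counterexamples for theorem \ref{thforce} are built in section \ref{secopt}.

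\section{Notations and functional background}\label{secback}

\subsection{Notations}
A hat denotes the Fourier transform in $(x,t)$, or in $x$ alone for functions that do not depend on $t$. The
transform in all variables is $\mF$, and $\eta$ is dual to $y$. If $d=1$, the variables $x$ and $\xi$ are absent. We
write $1_+=1_{t>0}$. Implicit constants may depend on $d$, $s$, $\varepsilon$, $B$ and the exponents.

The letters $L,M,N$ run over $\{1,2,4,\dots\}$. Let $\chi\in C_c^\infty((-2,2))$ be equal to $1$ on $[-1,1]$. Set
$\varphi_1=\chi$, and $\varphi_N=\chi(\cdot/N)-\chi(2\,\cdot/N)$ for $N\geq2$. Let $\vartheta$ be smooth, equal to
$0$ on $(-\infty,\varepsilon/2]$ and to $1$ on $[\varepsilon,\infty)$. We use the multipliers
\begin{equation}\label{defQ}
P_N=\varphi_N(|(\xi,\eta)|),\qquad T_M=\varphi_M(|\delta|^{1/2}),\qquad
Q_M=\varphi_M(\lambda)\,\vartheta(\mu/\lambda^2),
\end{equation}
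and the shells $A_M=\{(\xi,\delta):M\leq\lambda<2M\}$. By Schur's test we mean the boundedness on $\ell^2$ of the
matrix $\min(M/N,N/M)^\alpha$, for $\alpha>0$.

\subsection{Functional spaces}\label{secspaces}
The norm of $B^s_{q,2}(\R^d)$ is the $\ell^2$ norm of $N^s\|P_Nu\|_{L^q}$. The norm of $B^{s/2}_{p,2}(\R,L^q)$ is
the $\ell^2$ norm of $M^s\|T_Mu\|_{L^pL^q}$. Spaces on $\Omega$ or on $\R^+$ are defined by restriction. We use the
standard embedding and trace theorems for Besov spaces, see \cite{BCD,Triebel}.

Fix an integer $K>s+2$. Let $E$ be an extension operator by reflection, $Eu(x,y)=\sum_{j=1}^{K+1}c_ju(x,-jy)$ for
$y<0$, which is bounded from $W^{j,q}(\Omega)$ to $W^{j,q}(\R^d)$ for $0\leq j\leq K$ and $1\leq q\leq\infty$. By
interpolation it is bounded on $B^s_{q,2}$. The same construction applies in the time variable. We set
\[
\|u\|_{X^s_{p,q}}^2=\sum_NN^{2s}\|P_NEu\|_{L^p_tL^q}^2,
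\]
where the time interval is $\R^+$ unless stated otherwise. Since $p\geq2$, Minkowski's inequality gives
$X^s_{p,q}\subset L^p_tB^s_{q,2}$. Also $X^s_{\infty,2}\cap C_tL^2\subset C_tH^s$, because $\sum P_NEu$ then
converges uniformly in $H^s$.

\begin{lemma}\label{synth}
If $w=\sum_Mw_M$ and $\|\nabla^jw_M\|_{L^p_tL^q(\Omega)}\leq M^je_M$ for $0\leq j\leq K$, then
$\|w\|_{X^s_{p,q}}\lesssim\|M^se_M\|_{\ell^2}$.
\end{lemma}
\begin{proof}
We have $\|P_NEw_M\|_{L^pL^q}\lesssim\min(1,M/N)^Ke_M$. Since $0<s<K$, Schur's test applies.
\end{proof}
In particular $X^s_{p,q}$ does not depend on the choice of $E$.

We use the result of \cite{KT} in the following form. Let $A=\Delta$ or $A=\Delta'-\partial_y^2$ on $\R^d$. In both
cases $e^{itA}$ is unitary on $L^2$ and has norm $O(|t|^{-d/2})$ from $L^1$ to $L^\infty$. Hence, for all admissible
pairs,
\begin{equation}\label{KTest}
\|e^{itA}\phi\|_{L^pL^q}\lesssim\|\phi\|_{L^2},\qquad
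\Big\|\int_{-\infty}^te^{i(t-t')A}f(t')\,dt'\Big\|_{L^pL^q}\lesssim\|f\|_{L^{p_1'}L^{q_1'}},
\end{equation}
and both functions belong to $C_b(\R,L^2)$.

\subsection{The \texorpdfstring{$\mH^s$}{Hs} spaces}
We allow any real index in the definition of $\mH^s$. As observed in \cite{Aud19}, the map
$g\mapsto e^{-it\Delta'}g$ turns $\mu$ into the time frequency and identifies $\mH$ with $\dot H^{1/4}(\R,L^2)$. In
particular $\mH\subset L^4_tL^2_x$. Recall that multiplication by $1_+$ is bounded on $H^\sigma(\R)$ and on
$\dot H^\sigma(\R)$ for $|\sigma|<1/2$ \cite{LM}. It is therefore bounded on $\mH$. Since $\lambda\sim\jx$ outside
$\mZ$, we also get
\begin{equation}\label{offZ}
\|1_{\mZ^c}(1_+g)\|_{\mH^s}\lesssim\|g\|_{\mH^s}\qquad(s\geq0).
\end{equation}
Let $\mH_+$ be the closed subspace of $\mH$ of functions supported in $t\geq0$. For each $\tau$ with $\re\tau>0$,
the map $h\mapsto\mL h(\cdot,\tau)$ is continuous from $\mH_+$ to $L^2$.

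\begin{lemma}\label{causal}
Let $m(\xi,\tau)$ be bounded, measurable, and holomorphic in $\re\tau>0$. The multiplier given by its boundary
values maps $\mH_+$ to itself, and $\mL(mh)=m\mL h$.
\end{lemma}
\begin{proof}
For $h\in\mH_+\cap L^2$ this is the Paley--Wiener theorem, so it is enough to see that such $h$ are dense. Let
$\pi_n=\omega^2/(\omega^2-i/n)$. On $e^{-it\Delta'}h$, this multiplier acts as the identity minus the convolution
with $n^{-1}e^{-t/n}1_+$, so it preserves $\mH_+$. Since $|\pi_n|\leq\min(1,n|\omega|^2)$, we have $\pi_nh\in L^2$
and $\pi_nh\to h$ in $\mH$.
\end{proof}

The next lemma describes the singularity created by $1_+$. It is only used for theorem \ref{thcompat}.

\begin{lemma}\label{jets}
Let $a>-3/2$ and $\phi\in\mH^a$. For integers $j$ with $0\leq2j<a-1/2$, let $\phi_j(\xi)$ be the Fourier transform of
$(-i\partial_t-\Delta')^j\phi|_{t=0}$. If $2j=a-1/2$, define $\phi_j(\xi,r)$ by the mean value convention of the
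introduction. Then, taking $r=1/|\omega|$,
\begin{equation}\label{jets1}
\iint_{\mZ}|\omega|^{2a+1}\Big|\wh{1_+\phi}+i\sum_{0\leq2j\leq a-1/2}\omega^{-2j-2}\phi_j\Big|^2d\xi\,d\delta
\lesssim\|\phi\|_{\mH^a}^2 .
\end{equation}
Moreover there is $\Theta$ with $\|\Theta\|_{L^2}\lesssim\|\phi\|_{\mH^a}$ such that, for $0<r\leq1/\jx$,
\begin{equation}\label{jets2}
|\phi_j|\lesssim\Theta(\xi)\,\jx^{2j+1/2-a}\Big(\log\frac e{r\jx}\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\xi$, let $\psi(t)=e^{it|\xi|^2}\mF_x\phi(\xi,t)$, and put
$\Theta(\xi)^2=\int|\mu|^{1/2}(\jx^2+|\mu|)^a|\wh\psi(\mu)|^2d\mu$. By a dilation in time we may replace $\jx$ by
$1$. We have $|\phi_j|\lesssim\int|\mu|^j|\wh\psi|\,d\mu$, with an extra factor $\min(1,r^{-2}|\mu|^{-1})$ in the
integral when $2j=a-1/2$. The Cauchy--Schwarz inequality gives \eqref{jets2}.

Let $\sigma=a/2+1/4>-1/2$. For \eqref{jets1} we must bound
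\[
\wh{1_+\psi}(\mu)-\sum_{0\leq j\leq\sigma-1/2}(i\mu)^{-j-1}\psi^{(j)}(0)
\]
by $C\Theta$ in $L^2(\{|\mu|\geq1\},|\mu|^{2\sigma}d\mu)$. If $j=\sigma-1/2$, then $\psi^{(j)}(0)$ stands here for
the mean over $(0,1/|\mu|)$. The tool is the identity
\begin{equation}\label{ipp}
i\mu\,\wh{1_+\psi}=\psi(0)+\wh{1_+\psi'} .
\end{equation}
Consider first the part of $\psi$ with spectrum in $[-1,1]$. All its derivatives are $O(\Theta)$ in $L^\infty$, and
those of positive order are $O(\Theta)$ in $L^2$. The bound follows by iterating \eqref{ipp}, since a mean value
differs from the value at $0$ by $O(\Theta/|\mu|)$.

The rest of $\psi$ is $O(\Theta)$ in $H^\sigma$, and \eqref{ipp} reduces the problem to $-1/2<\sigma\leq1/2$. For
$|\sigma|<1/2$ the sum is empty and we use the boundedness of $1_+$. For $\sigma=1/2$, put $r=1/|\mu|$ and
$S\psi(\mu)=\wh{1_+\psi}-(i\mu)^{-1}r^{-1}\int_0^r\psi$. Then
\[
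|S\psi|\leq|\wh{1_+\psi}|+\int_0^r|\psi|,\qquad |\mu S\psi|\leq|\wh{1_+\psi'}|+\int_0^r|\psi'| .
\]
As $|d\mu|=dr/r^2$, Plancherel's theorem and Hardy's inequality show that $S$ maps $L^2$ to $L^2(d\mu)$ and $H^1$ to
$L^2(\mu^2d\mu)$. By interpolation it maps $H^{1/2}$ to $L^2(|\mu|d\mu)$.
\end{proof}

For negative $\sigma$ the product $1_+\phi$ is defined by continuity. By mollification, it is the pointwise product
whenever $\phi$ also belongs to $L^{p_1'}_tL^2_x$.

\section{Linear estimates}\label{seclin}

\begin{define}
A function $u\in C_b([0,\infty),L^2(\Omega))$ solves \eqref{IBVP} if $u(0)=u_0$, the equation holds in the sense of
distributions, and for every $\tau$ with $\re\tau>0$
\[
b_1\mL u|_{y=0}+b_2\,\partial_y\mL u|_{y=0}=\mL g\qquad\text{for almost every }\xi .
\]
\end{define}

The equation gives $(\partial_y^2-\omega^2)\mL u=\mL f+i\wh{u_0}$, and the right hand side is locally integrable on
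$\R^{d-1}\times[0,\infty)$. So $\mL u$ is $C^1$ in $y\geq0$ for almost every $\xi$, and the definition makes sense.
If all the data vanish, then $\mL u=c(\xi,\tau)e^{-\omega y}$ with $Dc=0$. Solutions are therefore unique.

We extend $u_0$ and $f$ to $y<0$ by $E$, without changing notation. Let $v$ be the solution of
$i\partial_tv+\Delta v=f$, $v(0)=u_0$, on $\R^d\times\R^+$. As in \cite{RSZ,Aud19}, we look for $u$ in the form
\[
u=v|_\Omega+\mP h,\qquad \wh{\mP h}(\xi,y,\delta)=e^{-\omega y}\,\wh h(\xi,\delta).
\]

\subsection{The pure boundary value problem}

The following estimate is due to \cite{RSZ,Aud19} for $p>2$ and to \cite{FLL} for $p=2$. We give a short proof, in
which the evanescent part is written as an average of dilated free waves. A device of this kind is used in dimension
one in \cite{ET}.

\begin{prop}\label{propP0}
For $h\in\mH$, the function $\mP h$ belongs to $C_b(\R,L^2(\Omega))$ and solves the free Schr\"odinger equation. For
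every admissible pair,
\begin{equation}\label{P0}
\|\mP h\|_{L^p(\R,L^q(\Omega))}\lesssim\|h\|_{\mH}.
\end{equation}
If $h\in\mH_+$, then $\mP h=0$ for $t\leq0$ and $\mL\mP h=e^{-\omega y}\mL h$.
\end{prop}
\begin{proof}
Define $\phi_\pm$ by $\mF\phi_\pm(\xi,\eta)=2\eta\,1_{\eta>0}\,\wh h(\xi,-|\xi|^2\pm\eta^2)$, so that
$\|\phi_\pm\|_{L^2}\lesssim\|h\|_{\mH}$. Let $W=e^{it(\Delta'-\partial_y^2)}\phi_+$. The change of variables
$\mu=\pm\eta^2$ and the formula $e^{-y|\eta|}=\int e^{iyz\eta}\frac{dz}{\pi(1+z^2)}$ give
\begin{equation}\label{formP}
\mP(1_{\Rh}h)=e^{it\Delta}\phi_-\big|_\Omega,\qquad
\mP(1_{\mu>0}h)(x,y,t)=\int_\R W(x,yz,t)\frac{dz}{\pi(1+z^2)} .
\end{equation}
The norm of $W(x,yz,t)$ in $L^q(\Omega)$ is at most $|z|^{-1/q}\|W(t)\|_{L^q}$, and $|z|^{-1/q}(1+z^2)^{-1}$ is
integrable. So \eqref{P0} and the continuity in time follow from \eqref{KTest}. The last assertion follows from lemma
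\ref{causal} with $m=e^{-\omega y}$.
\end{proof}

For lower bounds we use the following test operator. Take a nonzero $\rho_0\in C_c^\infty((0,1))$ with
$\rho_0\geq0$, let $\rho=\rho_0^{(K)}$, and put
\[
\ell_M\phi=\int_0^\infty M\rho(My)\,\phi(\cdot,y)\,dy,\qquad
R(z)=\int_0^\infty e^{-zy}\rho(y)\,dy=z^K\int_0^1e^{-zy}\rho_0(y)\,dy .
\]
The function $R$ does not vanish on $(0,\infty)$, nor at $e^{-i\pi/4}$, since the last integral has positive real
part there. By H\"older's inequality and integration by parts,
\begin{equation}\label{ell}
\|\ell_M\phi\|_{L^q(\R^{d-1})}\lesssim
M^{1/q}\min\big(\|\phi\|_{L^q(\Omega)},\,M^{-K}\|\partial_y^K\phi\|_{L^q(\Omega)}\big).
\end{equation}

\begin{prop}\label{propPs}
Let $h\in\mH$, $s>0$, and let $(p,q)$ be admissible. With $X^s_{p,q}$ taken on the time interval $\R$,
\begin{align}
\|\mP h\|_{X^s_{p,q}}+\|\mP h\|_{B^{s/2}_{p,2}(\R,L^q)}&\lesssim\|h\|_{\mH^s},\label{Pa}\\
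\|\mP h\|_{X^s_{p,q}}&\lesssim\|1_{\Rh\cup\mG}\,h\|_{\mH^s}+\|h\|_{\mE^s_{p,q}},\label{Pb}\\
\|h\|_{\mE^s_{p,q}}&\lesssim\|\mP h\|_{X^s_{p,q}},\label{Pc}\\
\|1_{\Rh}h\|_{\mH^s}&\lesssim\|\mP h\|_{L^\infty(\R^+,H^s)}.\label{Pd}
\end{align}
In particular $\|h\|_{\mT^s_{p,q}}\lesssim\|h\|_{\mH^s}$.
\end{prop}
\begin{proof}
\textbf{Estimate \eqref{Pa}.} A space derivative of $\mP h$ amounts to multiplying $h$ by $i\xi_j$ or by $-\omega$.
So \eqref{P0} gives $\|\nabla^j\mP(1_{A_M}h)\|_{L^pL^q}\lesssim M^j\|1_{A_M}h\|_{\mH}$, and lemma \ref{synth} bounds
the first term. For the second, we use \eqref{P0}, the identity $T_M\mP=\mP T_M$, and $|\delta|\leq\lambda^2$.

\smallskip\noindent
\textbf{Estimate \eqref{Pb}.} The function $h-\sum Q_Mh=(1-\vartheta(\mu/\lambda^2))h$ has its spectrum in the
closure of $\Rh\cup\mG$, and is handled by \eqref{Pa}. Choose symbols $\widetilde Q_M$ of the same kind as $Q_M$,
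equal to $1$ on the support of $Q_M$. In the variables $(\xi/M,\delta/M^2)$ they form a bounded subset of
$C_c^\infty$. On their supports $\omega/M$ is real, smooth, and at least $2c$ for some $c>0$. Hence the symbols
\[
e^{cMy}\,(\xi/M)^{\alpha}(\omega/M)^{k}\,e^{-\omega y}\,\widetilde Q_M,\qquad|\alpha|+k\leq K,
\]
are also bounded in $C_c^\infty$, uniformly in $M$ and $y>0$. Their kernels are dominated by a multiple of
$k_M=M^{d+1}(1+M|x|+M^2|t|)^{-d-1}$, which is bounded in $L^1$. Thus
$|\nabla^j\mP Q_Mh|\lesssim M^je^{-cMy}\,k_M*|Q_Mh|$, and
\[
\|\nabla^j\mP Q_Mh\|_{L^pL^q(\Omega)}\lesssim M^{j-1/q}\|Q_Mh\|_{L^pL^q}.
\]
Lemma \ref{synth} concludes.

\smallskip\noindent
\textbf{Estimate \eqref{Pc}.} We have $\ell_M\mP h=R(\omega/M)h$. After rescaling, the symbols $Q_M/R(\omega/M)$
are bounded in $C_c^\infty$, so their kernels are bounded in $L^1$. With \eqref{ell} this gives
\[
M^{-1/q}\|Q_Mh\|_{L^pL^q}\lesssim M^{-1/q}\|\ell_M\mP h\|_{L^pL^q}
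\lesssim\sum_N\min(1,N/M)^K\|P_NE\mP h\|_{L^pL^q}.
\]
We multiply by $M^s$ and apply Schur's test.

\smallskip\noindent
\textbf{Estimate \eqref{Pd}.} Let $\mF\psi\in C_c^\infty(\{\eta>0\})$. By non-stationary phase, the $L^2$ norm of
$e^{it\Delta}\psi$ on $\{y<y_0\}$ tends to $0$ as $t\to+\infty$, for every $y_0$. We claim that the scalar product
over $\Omega$ of $e^{it\Delta}\psi$ and $\mP(1_{\mu>0}h)(t)$ tends to $0$. By \eqref{P0} and density, it suffices to
check this when $\wh h\in C_c^\infty(\{\mu>0\})$. In that case $\|\mP h(\cdot,y,t)\|_{L^2_x}\lesssim e^{-cy}$
uniformly in $t$, and the claim follows. Using \eqref{formP}, we obtain
\[
\lim_{t\to+\infty}\langle E\mP h(t),e^{it\Delta}\psi\rangle_{L^2(\R^d)}=\langle\phi_-,\psi\rangle .
\]
Hence $|\langle\phi_-,\psi\rangle|\lesssim\|\mP h\|_{L^\infty(\R^+,H^s)}\|\psi\|_{H^{-s}}$. As $\mF\phi_-$ is
supported in $\eta\geq0$, this bounds $\|\phi_-\|_{H^s}\sim\|1_{\Rh}h\|_{\mH^s}$.
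\end{proof}

\subsection{Estimates for the Cauchy problem}

\paragraph{Traces at the $L^2$ level}
As in \cite{Aud19}, the trace estimates are obtained by duality.

\begin{prop}\label{propL2}
Let $u_0\in L^2$ and $f\in L^{p_1'}(\R^+,L^{q_1'})$. There are $a_0,a_1\in\mH_+$ such that
\begin{equation}\label{trace0}
\mL a_l=\omega^{-l}\partial_y^l\mL v|_{y=0},\qquad
\|a_l\|_{\mH}\lesssim\|u_0\|_{L^2}+\|f\|_{L^{p_1'}L^{q_1'}}\qquad(l=0,1).
\end{equation}
This holds for arbitrary data on $\R^d$. For $g\in\mH_+$, the solution of \eqref{IBVP} is
\begin{equation}\label{formu}
u=v|_\Omega+\mP h,\qquad h=D^{-1}(g-\beta_0a_0-\beta_1a_1)\in\mH_+,
\end{equation}
and for all admissible pairs
\begin{equation}\label{estL2}
\|u\|_{L^pL^q}\lesssim\|u_0\|_{L^2}+\|f\|_{L^{p_1'}L^{q_1'}}+\|g\|_{\mH}.
\end{equation}
\end{prop}
\begin{proof}
The fundamental solution of $\partial_y^2-\omega^2$ is $-e^{-\omega|y|}/(2\omega)$. Therefore
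\[
\omega^{-l}\partial_y^l\mL v|_{y=0}=-\big(I_++(-1)^lI_-\big),\qquad
I_\pm=\frac1{2\omega}\int_0^\infty e^{-\omega y}(\mL f+i\wh{u_0})(\xi,\pm y)\,dy .
\]
For fixed $\tau$, $I_\pm$ depends continuously on the data in $L^1_{\rm loc}(d\xi)$. We may thus assume that the data
are smooth and compactly supported. Then $|I_\pm|\leq C\jx^{-d}|\omega|^{-1}(1+|\omega|)^{-1}$ for $\re\tau\geq0$,
where $C$ depends on the data.

For $\tau=i\delta$ and $\wh\phi\in C_c^\infty(\{\mu\neq0\})$, Fubini's theorem gives
\[
\frac2{(2\pi)^d}\iint\omega I_\pm\wh\phi\,d\xi\,d\delta
=\int_0^\infty\!\!\int_\Omega f(x,\pm y,t)\,\mP\phi(-x,y,-t)+i\int_\Omega u_0(x,\pm y)\,\mP\phi(-x,y,0).
\]
By \eqref{P0} and duality,
$\||\omega|^{1/2}I_\pm\|_{L^2(d\xi d\delta)}\lesssim\|u_0\|_{L^2}+\|f\|_{L^{p_1'}L^{q_1'}}$. With $\pi_n$ as in
lemma \ref{causal}, the function $\pi_nI_\pm$ is holomorphic in $\tau$ and bounded in $L^2(d\xi\,d\delta)$, uniformly
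in $\re\tau>0$. It is thus the transform of an element of $\mH_+$. These elements converge in $\mH$ as $n\to\infty$,
which proves \eqref{trace0}.

Now $h\in\mH_+$ by lemma \ref{causal}. By proposition \ref{propP0}, the function \eqref{formu} satisfies the equation
and the initial condition. The boundary condition holds since $\beta_0\mL a_0+\beta_1\mL a_1+D\mL h=\mL g$. Finally
\eqref{estL2} follows from \eqref{KTest}, \eqref{P0} and \eqref{trace0}.
\end{proof}

By \eqref{estL2}, the solutions defined in \cite{Aud19} as limits of smooth solutions coincide with ours.

\paragraph{Expansion of the traces}
For $s\geq1/2$ the functions $a_l$ need not belong to $\mH^s$. The next proposition identifies the obstruction, and
is the key step.

\begin{prop}\label{propexp}
For $s>0$ and $l\in\{0,1\}$,
\[
\Big\|a_l+\sum_{k\equiv l\ (\mathrm{mod}\ 2)}\big(\Gamma_k[u_0]+\Gamma_k[f]\big)\Big\|_{\mH^s}
\lesssim\|u_0\|_{H^s}+\|f\|_{L^{p_1'}_tB^s_{q_1',2}} .
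\]
\end{prop}
\begin{proof}
Assume first $u_0=0$. Let $\Phi_N=\mF P_Nf$ and $c_N=\|P_Nf\|_{L^{p_1'}L^{q_1'}}$. Since $p_1'\leq2$, Minkowski's
inequality gives $\|N^sc_N\|_{\ell^2}\lesssim\|f\|_{L^{p_1'}B^s_{q_1',2}}$. Put
\[
\theta=(d-1)\Big(\frac12-\frac1{q_1}\Big)=\kappa-\frac1{q_1'}\geq0 .
\]

\noindent\textbf{A dyadic inequality.} On $A_M$ we have $|\xi|\leq2M$ and $|\mu|\leq4M^2$. The set
$\{|\xi|\leq2M,\ |(\xi,\eta)|\leq2N\}$ has measure $\lesssim N\min(M,N)^{d-1}$. The Hausdorff--Young and H\"older
inequalities in space give
\[
\|1_{|\xi|\leq2M}\,\mF_{x,y}P_Nf(t)\|_{L^2}\lesssim N^{2/p_1}\min(1,M/N)^\theta\,\|P_Nf(t)\|_{L^{q_1'}} .
\]
Multiply this $L^2$-valued function of $t$ by $e^{it|\xi|^2}$, and apply the same two inequalities in time. We get
\begin{equation}\label{bern}
\|\Phi_N\|_{L^2(A_M\times\R_\eta)}\lesssim M^{1-2/p_1}N^{2/p_1}\min(1,M/N)^\theta\,c_N .
\end{equation}
For a symbol $m(\xi,\eta,\delta)$, let $I_N(m)=\frac1{2\pi}\int m\,\Phi_N\,d\eta$. By the Cauchy--Schwarz inequality
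in $\eta$,
\begin{equation}\label{key}
M^{s-3/2}\|I_N(m)\|_{L^2(A_M)}\lesssim
\sup|m|\ \Big(\frac NM\Big)^{\kappa-s}\min\Big(1,\frac MN\Big)^\theta N^sc_N .
\end{equation}
The supremum is taken over the part of the support of $\Phi_N$ that lies above $A_M$. Since $|\omega|\sim M$ on
$A_M\cap\mZ$, the left hand side of \eqref{key} controls the $\mH^s$ norm of the function with Fourier transform
$1_{A_M\cap\mZ}\,\omega^{-2}I_N(m)$. Note that \eqref{key} does not use the support of $f$ in time.

Set $z=i\eta/\omega$. By definition,
\[
\wh{\Gamma_k[P_Nf]}=\omega^{-2}I_N(1_\mZ\,z^km_k),\qquad
m_k=\begin{cases}1&\text{if }k<s-\kappa,\\ \int_0^1e^{iy\eta/|\omega|}\,dy&\text{if }k=s-\kappa,\\
0&\text{if }k>s-\kappa.\end{cases}
\]
If $k=s-\kappa$, then $|m_k-1|\lesssim\min(1,|z|)$ and $|m_k|\lesssim\min(1,|z|^{-1})$. Let $a_{l,N}$ be the trace
associated with $P_Nf$ by \eqref{trace0}, and let $e_N=a_{l,N}+\sum_{k\equiv l}\Gamma_k[P_Nf]$. The function to be
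estimated is $\sum_Ne_N$. By Schur's test, it suffices to find $\alpha>0$ such that
\begin{equation}\label{goal}
\|1_{A_M}e_N\|_{\mH^s}\lesssim\min(M/N,N/M)^\alpha N^sc_N .
\end{equation}

\noindent\textbf{The case $M<16N$.} We estimate the terms one by one. By \eqref{trace0},
$\|1_{A_M}a_{l,N}\|_{\mH^s}\lesssim(M/N)^sN^sc_N$. If $k<s-\kappa$, then \eqref{key} bounds the term of index $k$ by
$(M/N)^{s-\kappa-k}N^sc_N$. If $k=s-\kappa$, we use $|m_k|\lesssim M/N$. This is clear when $N\leq8M$, and otherwise
it follows from $|\eta|\geq N/2-2M\geq N/4$. So for every $k$,
\begin{equation}\label{lowM}
\|1_{A_M}\Gamma_k[P_Nf]\|_{\mH^s}\lesssim(M/N)^\alpha N^sc_N\qquad(M<16N),
\end{equation}
and \eqref{goal} follows.

\smallskip\noindent\textbf{The case $M\geq16N$.} All the terms vanish for $|\xi|>2N$. On
$A_M\cap\{|\xi|\leq2N\}$ we have $\jx^2\leq5N^2$ and $|\omega|^2\geq M^2/2$. This set is thus contained in $\mZ$,
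and above it $|z|\leq1/4$ on the support of $\Phi_N$. Moreover
\[
\wh{a_{l,N}}=-I_N\Big(\frac{z^l}{\omega^2+\eta^2}\Big)=-\omega^{-2}I_N\Big(\sum_{k\equiv l}z^k\Big)
\qquad\text{on }A_M .
\]
Indeed, for $\re\tau=\gamma>0$ the first identity, with $e^{-\gamma t}f$ in place of $f$, is the definition of
$\mL a_{l,N}$. Since $\omega^2+\eta^2$ stays away from $0$, \eqref{key} allows us to let $\gamma\to0$. Consequently
\[
\wh{e_N}=\omega^{-2}I_N\Big(\sum_{k\equiv l}z^k(m_k-1)\Big)\qquad\text{on }A_M .
\]
The symbol is $O((N/M)^{k_0})$, where $k_0$ is the smallest nonnegative integer with $k_0>s-\kappa$. So \eqref{key}
gives \eqref{goal} with the exponent $k_0+\kappa-s>0$.

\smallskip
It remains to treat $u_0$ with $f=0$. Take $\Phi_N=i\mF P_Nu_0$, which does not depend on $\delta$, and
$c_N=\|P_Nu_0\|_{L^2}$. Then \eqref{bern} is obvious with $(p_1,q_1)=(\infty,2)$. The rest of the proof applies
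unchanged, with $\kappa=1/2$.
\end{proof}

\subsection{Proof of theorems \ref{thmain}, \ref{thforce} and \ref{thcompat}}

\paragraph{Proof of theorem \ref{thmain}}
Let $\mN_0=\|u_0\|_{H^s}+\|f\|_{L^{p_1'}B^s_{q_1',2}}$. We apply \eqref{KTest} to each $P_Nv$ and use lemma
\ref{synth}. This gives $\|v|_\Omega\|_{X^s_{p,q}}\lesssim\mN_0$ for all admissible pairs. By \eqref{defGamma},
\eqref{formu}, \eqref{KL} and proposition \ref{propexp},
\begin{equation}\label{hGamma}
\|h-D^{-1}\Gamma\|_{\mH^s}\lesssim\mN_0 .
\end{equation}
Since $\wh\Gamma=\wh g$ on $\mG$, it follows that $\|1_\mG h\|_{\mH^s}\lesssim\mN$. The function $\mP h$ vanishes
for $t\leq0$, so its norms on $\R$ and on $\R^+$ agree. Estimates \eqref{Pb}, \eqref{Pc} and \eqref{Pd} then give
\[
\|\mP h\|_{X^s_{\infty,2}\cap X^s_{p,q}}+\mN\sim\|h\|_{\mT^s_{p,q}}+\mN .
\]
On the left we may replace $\mP h$ by $u$. On the right we may replace $h$ by $D^{-1}\Gamma$, by \eqref{hGamma} and
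the last assertion of proposition \ref{propPs}. This proves \eqref{equiv}. Continuity in $H^s$ was noted in paragraph
\ref{secspaces}, and \eqref{suff} follows from \eqref{Pa} and \eqref{hGamma}.\qed

\paragraph{Proof of theorem \ref{thforce}, first part}
By \eqref{suff}, it suffices to bound $\Gamma=\sum\beta_k\Gamma_k[f]$ in $\mH^s$. If $s<\kappa$, then $\Gamma=0$. We
write $f_k=\partial_y^kf|_{y=0}$.

\smallskip\noindent\textbf{The borderline term.} Suppose that $k=s-\kappa$ is a nonnegative integer, $d\geq2$ and
$p_1<\infty$. Then $\theta>0$. The trace theorem and the Sobolev embedding give
\[
B^\kappa_{q_1',2}(\R^d)\longrightarrow B^\theta_{q_1',2}(\R^{d-1})\subset L^2(\R^{d-1}),
\]
so $\|f_k\|_{L^{p_1'}L^2}\lesssim\mN_0$. Since $1<p_1'\leq2$, we have
$L^{p_1'}(\R)\subset\dot H^{1/p_1-1/2}(\R)$. We apply this to $e^{it|\xi|^2}\mF_xf_k(\xi,t)$ for each $\xi$ and use
Minkowski's inequality:
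\begin{equation}\label{pitt}
\|1_\mZ\,\omega^{-k-2}f_k\|_{\mH^s}^2\lesssim\iint|\mu|^{2/p_1-1}|\wh{f_k}|^2d\xi\,d\delta
\lesssim\|f_k\|_{L^{p_1'}L^2}^2 .
\end{equation}
The difference $\Gamma_k[f]-1_\mZ\,\omega^{-k-2}f_k$ corresponds to the symbol $1_\mZ z^k(m_k-1)$. By \eqref{key},
its dyadic pieces are bounded by $\min(1,N/M)\min(1,M/N)^\theta N^sc_N$, and Schur's test applies. Hence
$\|\Gamma_k[f]\|_{\mH^s}\lesssim\mN_0$. This settles the case $\nu=0$, using only \eqref{KL}.

\smallskip\noindent\textbf{Operators of order $1$.} Here $\kappa\leq s\leq\kappa+1$. The term $\Gamma_1[f]$ is either
zero or has just been treated, so only $\beta_0\Gamma_0[f]$ is left. By \eqref{classical},
$|\beta_0|\lesssim\jx/|\omega|$ on $\mZ$. If $s<\kappa+1$, we use \eqref{lowM} for $M<16N$. For $M\geq16N$ we use
\eqref{key} with $|m|\lesssim N/M$, which gives the summable factor $(N/M)^{1+\kappa-s}$. If $s=\kappa+1$, then
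$|\beta_0\wh{\Gamma_0[f]}|\lesssim1_\mZ|\omega|^{-3}\jx|\wh{f_0}|$ and
$\|f_0\|_{L^{p_1'}H^1}\lesssim\mN_0$. We conclude as in \eqref{pitt} with $k=1$.\qed

\paragraph{Proof of theorem \ref{thcompat}}
Let $\mN_1=\|u_0\|_{H^s}+\|f\|_{Y^s}+\|g\|_{\mH^s(\R^+)}$. We write $\wh{h_1}\simeq\wh{h_2}$ if
$\|h_1-h_2\|_{\mH^s}\lesssim\mN_1$. Let $f^*$ be the extension of $f$ to $\R^d\times\R$ by reflection in $y$ and in
$t$, so that $f=1_+f^*$. Put
\[
c_N=\|P_Nf^*\|_{L^{p_1'}L^{q_1'}},\qquad d_M=\|T_Mf^*\|_{L^{p_1'}L^{q_1'}},\qquad
\widetilde T_M=T_{M/2}+T_M+T_{2M}.
\]
The sequences $N^sc_N$ and $M^sd_M$ are $O(\mN_1)$ in $\ell^2$. If $M\geq16N$, then $M/2\leq|\delta|^{1/2}\leq2M$ on
$A_M\cap\{|\xi|\leq2N\}$. In that case we may apply $\widetilde T_M$ to the forcing term before using \eqref{key}.

\smallskip\noindent\textbf{Step 1: traces of $f^*$.} For $k<s-\kappa$, we claim that
$f_k^*=\partial_y^kf^*|_{y=0}$ satisfies
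\begin{equation}\label{fk}
\|f_k^*\|_{\mH^{s-k-2}}\lesssim\mN_1 .
\end{equation}
Apply \eqref{key} to $f^*$ with $m=(\eta/M)^k$. If $M<16N$, the contribution of $P_Nf^*$ on $A_M$ is at most
$C(M/N)^{s-\kappa-k}N^sc_N$. If $M\geq16N$, it is at most $C(N/M)^{k+\kappa}M^s(d_{M/2}+d_M+d_{2M})$. We sum in $N$
and take the $\ell^2$ norm in $M$ to get \eqref{fk}.

\smallskip\noindent\textbf{Step 2: the borderline term.} We claim that $\wh{\Gamma_k[f]}\simeq0$ if $k=s-\kappa$. By
\eqref{lowM}, only the case $M\geq16N$ has to be considered. Let $\phi$ have time frequencies $\lesssim L^2$. From
$\partial_t(1_+\phi)=1_+\partial_t\phi+\delta_{t=0}\,\phi(0)$ and Bernstein's inequalities we get, for $L\leq M$,
\[
\|\widetilde T_M(1_+\phi)\|_{L^{p_1'}L^{q_1'}}\lesssim\big((L/M)^2+(L/M)^{2/p_1'}\big)\|\phi\|_{L^{p_1'}L^{q_1'}}
\lesssim\frac LM\|\phi\|_{L^{p_1'}L^{q_1'}} .
\]
We split $P_Nf^*$ into $\sum_{L\leq N}T_LP_Nf^*$ and the pieces $T_LP_Nf^*$ with $L>N$. For $0<\alpha<\min(1,s)$ this
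yields
\[
\|\widetilde T_MP_Nf\|_{L^{p_1'}L^{q_1'}}\lesssim\frac NMc_N+\sum_{L>N}\min\Big(1,\frac LM\Big)d_L
\leq\Big(\frac NM\Big)^\alpha c_N',
\]
where $c_N'=c_N+\sum_{L>N}(L/N)^\alpha d_L$. Since $\|N^sc_N'\|_{\ell^2}\lesssim\mN_1$, the claim follows from
\eqref{key} and Schur's test.

\smallskip\noindent\textbf{Step 3: reduction to the corner.} We apply lemma \ref{jets} to an extension of $g$ in
$\mH^s$, with $a=s$. We also apply it to $f_k^*$ for $k<s-\kappa$, with $a=s-k-2>-3/2$. Every index $k$ that occurs
in some $U_n$ satisfies $k\leq s-5/2<s-\kappa$, so $U_n$ is well defined. Using \eqref{offZ}, step 2 and
$\beta_k=\beta_{k+2j+2}$, we find
\begin{equation}\label{corner1}
\wh\Gamma\simeq i\,1_\mZ\sum_{n\leq s-1/2}\omega^{-n-2}\big(\beta_n\wh{U_n}-\wh{G_n}\big),\qquad r=1/|\omega| .
\end{equation}
This holds for every $B$ satisfying \eqref{KL}. Moreover there is $\Theta$ with $\|\Theta\|_{L^2}\lesssim\mN_1$ such
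that, on $\mZ$,
\begin{equation}\label{UG}
|\wh{U_n}|+|\wh{G_n}|\leq\Theta(\xi)\,\jx^{n+1/2-s}\big(\log(e|\omega|/\jx)\big)^{1/2}.
\end{equation}
For the terms coming from $f$ and $g$, this is \eqref{jets2}. For $u_0$, we apply the Cauchy--Schwarz inequality to
$\int|\eta|^n|\mF u_0|\,d\eta$, with an extra factor $\min(1,|\omega/\eta|)$ when $n=s-1/2$.

Now let $B$ be classical. In \eqref{corner1} we expand $\beta_n$ by \eqref{classical}, taking for $J$ the smallest
integer with $J>s-1/2-n$. By \eqref{UG} and the change of variable $|\omega|=\varrho\jx$, the remainder has squared
$\mH^s$ norm at most
\[
C\int\Theta^2d\xi\int_1^\infty\varrho^{2s-2n-2-2J}\log(e\varrho)\,d\varrho\lesssim\mN_1^2 .
\]
Collecting the powers of $\omega$, we obtain
\begin{equation}\label{corner2}
\wh\Gamma\simeq i\,1_\mZ\sum_{n\leq s-1/2}\omega^{-n-2}C_n .
\end{equation}

\noindent\textbf{Step 4: the equivalences.} The term $n=s-1/2$ in \eqref{corner2}, if present, has $\mH^s$ norm
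comparable to $\mC$. The same is true of its restriction to $\Rh$, because its modulus depends only on
$(\xi,|\omega|)$. So (ii) implies (iii), with $\|\Gamma\|_{\mH^s}\lesssim\mN_1+\mC$. Under the hypotheses of the last
assertion of the theorem, the same bound follows from \eqref{corner1}. By \eqref{suff}, (iii) implies (i).

Assume (i). Then $\mP h\in L^\infty(\R^+,H^s)$, so $1_{\Rh}\Gamma\in\mH^s$ by \eqref{Pd} and \eqref{hGamma}. By
\eqref{corner2},
\begin{equation}\label{hypfinite}
\int_{\R^{d-1}}\int_{\jx}^\infty\varrho^{2s+2}\Big|\sum_{n\leq s-1/2}(-i\varrho)^{-n-2}C_n\Big|^2
d\varrho\,d\xi<\infty .
\end{equation}
Fix $\xi$ such that $\Theta(\xi)$ and the inner integral are finite. The $C_n$ with $n<s-1/2$ do not depend on
$\varrho$, and $C_{s-1/2}$ grows at most logarithmically, by \eqref{UG}. Suppose that $C_n(\xi)\neq0$ for some
$n<s-1/2$, and take the smallest such $n$. The integrand is then comparable to $\varrho^{2s-2-2n}$ at infinity, which
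is not integrable. So $C_n=0$ for all $n<s-1/2$, and \eqref{hypfinite} reduces to $\mC<\infty$. This is (ii).

\smallskip\noindent\textbf{Step 5: the estimate.} The bound in $X^s_{p,q}$ is \eqref{suff}. The time regularity of
$\mP h$ follows from \eqref{Pa} and \eqref{hGamma}. For $t>0$ we write
\[
v=e^{it\Delta}\phi+w,\qquad w=-i\int_{-\infty}^te^{i(t-t')\Delta}f^*(t')\,dt',\qquad\phi=u_0-w(0).
\]
By \eqref{KTest}, $\|\phi\|_{H^s}\lesssim\mN_1$. The map $f^*\mapsto w$ commutes with $T_M$, and
$T_Me^{it\Delta}\phi=e^{it\Delta}P_M\phi$. So \eqref{KTest} gives
$\|T_M(e^{it\Delta}\phi+w)\|_{L^pL^q}\lesssim\|P_M\phi\|_{L^2}+d_M$. This completes the proof of
\eqref{estcompat}.\qed

\begin{rmq}
For the Neumann condition the physical datum is $g_N=\partial_yu|_{y=0}$, and $g=\omega^{-1}(1_+g_N)$. It is then
more natural to take $g_N\in\omega\mH^s\subset\mH^{s-1}$ than $g\in\mH^s(\R^+)$. The proof above covers this case.
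One applies lemma \ref{jets} to $g_N$ with $a=s-1$, and replaces \eqref{offZ} by the boundedness of $1_+$ on
$\dot H^{-1/4}$. The conclusion holds with $G_{2j}=0$ and $G_{2j+1}=(-i\partial_t-\Delta')^jg_N|_{t=0}$.
\end{rmq}

\section{Optimality of the threshold}\label{secopt}

We prove the second part of theorem \ref{thforce}. The forcing term is a pulse of duration $M^{-2}$ whose spatial
frequency $N$ is much smaller than $M$. The boundary responds at frequency $M$, and we detect this response with the
Laplace transform at the real point $\tau=M^2$.

\paragraph{The forcing term}
Let $M$ be large and $N=M^{2\sigma/s}$, not necessarily dyadic, so that $N/M\to0$. Take
$\zeta\in C_c^\infty((0,1))$ with $\int e^{-t}\zeta(t)\,dt=1$. Let $\psi$ be such that
$\mF\psi\in C_c^\infty(\R^d)$, with $\psi$ even in $y$ if $\nu=0$ and odd in $y$ if $\nu=1$. We assume
\[
\mathfrak t(\psi):=\|\partial_y^\nu\psi|_{y=0}\|_{L^2(\R^{d-1})}\neq0 .
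\]
In this section, the constants in $\lesssim$ and $\gtrsim$ do not depend on $\psi$, but how large $M$ must be does.
Set
\[
f(x,y,t)=M^2\zeta(M^2t)\,\psi(Nx,Ny).
\]
By scaling, and since $M^{2\sigma}=N^s$,
\begin{equation}\label{normf}
\|f\|_{L^{p_1'}B^s_{q_1',2}}+\|f\|_{B^\sigma_{p_1',2}L^{q_1'}}\lesssim
M^{2/p_1}N^{s-d/q_1'}\|\psi\|_{B^s_{q_1',2}} .
\end{equation}

\paragraph{A lower bound for the solution}
Let $U=\int_0^\infty e^{-M^2t}u(t)\,dt$ and $V=(\Delta+iM^2)^{-1}[\psi(N\cdot)]$. The function $V$ has the parity of
$\psi$, so $\partial_y^{1-\nu}V|_{y=0}=0$. The equation and the boundary condition at $\tau=M^2$ give
\[
\wh U=\wh V-e^{-\omega y}\,\frac{\beta_\nu}{D\,\omega^\nu}\,\partial_y^\nu\wh V\big|_{y=0},
\qquad
\wh{\ell_MU}=\wh{\ell_MV}-R(\omega/M)\,\frac{\beta_\nu}{D\,\omega^\nu}\,\partial_y^\nu\wh V\big|_{y=0}.
\]
On the support of $\wh V$ we have $|\xi|=O(N)$. Hence $\omega/M\to e^{-i\pi/4}$ and
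$\beta_\nu\to\beta_{\nu,0}\neq0$ uniformly there, while $D$ is bounded. Also $iM^2V(\cdot/N)\to\psi$ in
$\mathcal S(\R^d)$. Since $R(e^{-i\pi/4})\neq0$, the last term has $L^2$ norm
$\gtrsim M^{-2}N^{-(d-1)/2}(N/M)^\nu\,\mathfrak t(\psi)$. By \eqref{ell},
\[
\|\ell_MV\|_{L^2}=O\big(M^{-2}N^{-(d-1)/2}(N/M)^{K-1/2}\big),
\]
which is negligible because $K-1/2>1\geq\nu$.

On the other hand, \eqref{ell} implies $\|\ell_M\phi\|_{L^2}\lesssim M^{1/2-s}\|\phi\|_{H^s}$. We use this for
$t\leq T$, and \eqref{ell} with \eqref{estL2} for $t\geq T$:
\[
\|\ell_MU\|_{L^2}\lesssim M^{-3/2-s}\|u\|_{L^\infty([0,T],H^s)}+O(e^{-TM^2/2}).
\]
Therefore, for large $M$,
\[
\|u\|_{L^\infty([0,T],H^s)}\gtrsim M^{s-1/2}N^{-(d-1)/2}(N/M)^\nu\,\mathfrak t(\psi).
\]
We compare with \eqref{normf} and use $d/q_1'-d/2=2/p_1$. If \eqref{false} were true, we would have for large $M$
\begin{equation}\label{necessary}
(M/N)^{s-\nu-\kappa}\,\mathfrak t(\psi)\lesssim\|\psi\|_{B^s_{q_1',2}} .
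\end{equation}

\paragraph{Conclusion}
If $s>\nu+\kappa$, then \eqref{necessary} fails as $M\to\infty$. The only other case outside \eqref{range} is
$s=\nu+\kappa$ with $d=1$ or $p_1=\infty$. Then $\theta=0$, so $s=\nu+1/q_1'$, and \eqref{necessary} is a critical
trace inequality. To disprove it, take $\chi_1(x)\neq0$ with Fourier transform in $C_c^\infty(\{|\xi|<1\})$. Take
$\chi_2(y)$ with the parity of $\nu$, with Fourier transform in $C_c^\infty(\{1<|\eta|<2\})$, and with
$\chi_2^{(\nu)}(0)=1$. Set
\[
\psi=\chi_1(x)\sum_{j=1}^J2^{-j\nu}\chi_2(2^jy).
\]
The term of index $j$ has frequency $\sim2^j$ and norm $\sim2^{-js}$ in $L^{q_1'}$. Hence
$\|\psi\|_{B^s_{q_1',2}}\lesssim\sqrt J$, whereas $\mathfrak t(\psi)\sim J$. This contradicts \eqref{necessary} for
large $J$, and the proof of theorem \ref{thforce} is complete.\qed

\end{document}
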